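\documentclass[11pt, nofootinbib, secnumarabic, amssymb, aps, prd]{revtex4}

\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\result}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}

\begin{document}

\title{Strange stars and the weight of vacuum energy compensation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An adjustment mechanism that cancels the QCD vacuum energy inside strange stars has been predicted to lower their maximum mass by about 30\%. This prediction neglects the layer in which the compensation ends. Here I derive the exact minimum mass of a star with such a layer, whatever its thickness, from the null energy condition alone. In the bag model the maximum mass can then fall by less than 6\%, and if the layer is a radially stable causal membrane it rises by more than 8\%. For an arbitrary equation of state I bound the possible decrease in terms of the mass and radius of the standard star. I also show that, in the absence of light rings, compensation cannot make a star lighter at fixed baryon number.
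\end{abstract}

\maketitle

\section{Introduction}

Vacuum energy is expected to gravitate, but its observed value is far below any estimate from particle physics \cite{weinberg}. One proposed explanation is a field that adjusts itself so as to cancel every contribution \cite{dolgov}. Such a field is hard to test, because there are very few systems in which the vacuum energy differs from ours.

Bambi \cite{bambi} pointed out that a strange star \cite{witten} is one of them. He removed the bag constant $B$ from the Einstein equation, left the physics of quarks unchanged, and assumed that the boundary of the compensated region is too thin to matter. For $B=80$ MeV fm$^{-3}$ he found numerically that the maximum mass drops from $1.63\,M_\odot$ to $1.15\,M_\odot$, and he proposed this as a signature of compensation. Later work considered the gravitational aether \cite{kamiab} and vacuum energy in the cores of neutron stars \cite{bellazzini,csaki,ventagli}. The latter studies are numerical, use chosen families of equations of state, and join the core to the envelope with continuous total pressure and no surface layer. They find, oppositely to Ref.~\cite{bambi}, that removing a positive vacuum energy tends to raise the maximum mass.

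In this paper I keep the hypothesis of Ref.~\cite{bambi} that the compensating field interacts only gravitationally. Its pressure must then be held by a layer under tension, and a thin layer weighs more than the energy which has been cancelled. I bound this effect in full General Relativity, without a model of the field. For the bag model the maximum mass exceeds $1.61\,M_\odot$ under the null energy condition, and $1.85\,M_\odot$ for a stable causal membrane, to be compared with the accepted standard value of $1.70\,M_\odot$. I also obtain bounds valid for every equation of state.

Two earlier ideas are used. Bekenstein \cite{bekenstein} showed, in flat spacetime and with a different energy condition, that a confining wall outweighs a negative vacuum energy. Yang and L\"u \cite{yanglu} found a mass function, called $H$ below, which grows outside the outermost photon sphere under the null energy condition. The bound derived here is stronger than theirs when the radial pressure is positive, and it is attained.

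The paper is organized as follows. Sections \ref{s-matter} and \ref{s-field} describe the matter and the compensating field. Section \ref{s-layer} treats the surface layer. Section \ref{s-general} gives the results for an arbitrary equation of state and Section \ref{s-bag} those for the bag model. Implications are discussed in Section \ref{s-discussion} and summarized in Section \ref{s-conclusion}. The longer proofs are in Appendices \ref{a-wall}--\ref{a-bag}. I set $G_N=c=1$ and use the signature $(-+++)$.

\section{Quark matter}
\label{s-matter}

Cold matter is specified by its baryon density $n(\rho)$, where the energy density $\rho$ includes the vacuum contribution. The chemical potential and the pressure are $\mu=1/n'(\rho)$ and $P=\mu n-\rho$. I assume that $n$ is increasing, concave and continuously differentiable, and that $\mu$ is unbounded. The pressure is zero up to a surface density $\rho_s>0$ and positive above it, so that $n=\rho/\mu_s$ for $\rho\le\rho_s$. Further linear pieces of $n(\rho)$ describe first order phase transitions.

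This class allows for quark masses, interactions and pairing. Its simplest member is the bag model with massless quarks,
\be\label{bag}
P=\tfrac13(\rho-4B)\;,
\ee
whose natural unit of length and mass is
\be
\ell=(4\pi B)^{-1/2}=18.56\,b\;M_\odot\;,\qquad
b=\Big(\frac{80\;{\rm MeV\;fm^{-3}}}{B}\Big)^{1/2}\;.
\ee
Without compensation its maximum mass is $1.70\,b\,M_\odot$, reached at a radius of $9.3\,b$ km \cite{witten,haensel}. These two published values are the only numerical input that I use.

\section{Compensating field}
\label{s-field}

I consider static and spherically symmetric spacetimes with a regular center and no horizon,
\be
ds^2=-e^{2\Phi}dt^2+\frac{dr^2}{y^2}+r^2d\Omega^2\;,\qquad y^2=1-\frac{2m}{r}\;.
\ee
The source is the sum of the matter tensor and of the tensor $\Theta_{\mu\nu}$ of the compensating field. The two are separately conserved. Let $\rho_T$, $p_r$ and $p_t$ be the total energy density and the total radial and tangential pressures. They are locally bounded, apart from a finite number of thin shells. At infinity $m\to M$ and $r^3p_r\to0$. The following notation is convenient:
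\be\label{notation}
V=\frac{4\pi r^3}{3}\;,\quad v=\frac mr\;,\quad p=4\pi r^2p_r\;,\quad
\gamma=r\Phi'=\frac{v+p}{y^2}\;,
\ee
\be
H=m+p_rV\;,\qquad Q=y(1-\gamma)=\frac{1-3H/r}{y}\;.
\ee
Light rings are the spheres on which $Q=0$.

Compensation means that $\Theta_{\mu\nu}=\lambda g_{\mu\nu}$ inside the star, with a constant $\lambda\ge0$. The case of Ref.~\cite{bambi} is $\lambda=B$, and $\lambda=0$ gives the standard stars. With $m_q=\int_0^r\rho\,dV$ one has $m=m_q-\lambda V$, and the equation of equilibrium is
\be\label{tov}
-\frac{r\mu'}{\mu}=\Gamma_\lambda\equiv\frac{m_q+3PV+2\lambda V}{r-2m_q+2\lambda V}\;.
\ee
I call {\it interior} a solution of Eq.~(\ref{tov}) up to the radius $R$ at which $P=0$. There $H=m_q$. I call {\it completion} any extension of an interior to a spacetime of the above kind. The observable mass is the mass $M$ of the completion.

On a thin shell with surface energy density $\sigma$ and tension $\tau$, the junction conditions \cite{israel} read
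\be\label{israel}
4\pi r\sigma=y_--y_+\;,\qquad 8\pi r(\sigma-\tau)=Q_--Q_+\;,
\ee
where $-$ and $+$ denote the inner and the outer side. The null energy condition (NEC) is
\be
\rho_T+p_r\ge0\;,\qquad \rho_T+p_t\ge0\;,\qquad \sigma\ge0\;,\qquad \sigma\ge\tau\;.
\ee
The counterterm $\lambda g_{\mu\nu}$ satisfies it, although its energy density is negative. So do minimally coupled scalar fields with canonical kinetic terms and any potential.

In Ref.~\cite{bambi} the mass of the star is identified with $m(R)$. Since $p_r=\lambda$ just inside the surface, Eq.~(\ref{israel}) then gives
\be\label{massless}
\sigma=0\;,\qquad \tau=\frac{\lambda R}{2y}\;.
\ee
That configuration therefore contains a wall with a macroscopic tension and no energy, and it violates the NEC.

\section{Mass of the surface layer}
\label{s-layer}

Define
\be\label{W}
\eta=\frac{Q+\sqrt{Q^2+3}}{3}\;,\qquad W=\frac r2\,(1-\eta^2)\;.
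\ee
From these definitions and from Eq.~(\ref{notation}),
\be\label{quad}
3\eta^2-2\eta Q=1\;,\qquad 3y^2-2yQ=1+2p\;.
\ee
It follows that $y\ge\eta$ if and only if $p_r\ge0$, and that
\be\label{HW}
H=\frac r3(1-yQ)\;,\qquad W=\frac r3(1-\eta Q)=m+\frac{rp}{3-2Q/(y+\eta)}\;.
\ee

\result{Result 1}{Let the NEC hold for $r\ge R$, and let $p_r\ge0$ just inside $R$. With $H$ and $W$ evaluated there,
\be\label{r1}
M\ge\min(W,R/3)\ge\min(H,R/3)\;.
\ee
For an interior with $\lambda>0$ and $H<R/3$ one has $H<W<R/3$, and $M=W$ is attained by a domain wall, $\sigma=\tau$, placed at $R$.}

To prove this, note that the Einstein equations and the conservation law give
\be\label{dH}
H'=\frac{4\pi r^2}{3}\big[(1-\gamma)(\rho_T+p_r)+2(\rho_T+p_t)\big]\;,
\ee
which is the identity of Ref.~\cite{yanglu}. Together with $ry'=y\gamma-4\pi r^2(\rho_T+p_r)/y$, it implies
\be
rQ'=\frac{1+Q^2-8\pi r^2(\rho_T+p_t)}{y}-2Q\;.
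\ee
Using $dQ/d\eta=(3\eta^2+1)/(2\eta^2)$ and the first of Eqs.~(\ref{quad}), one finds
\be\label{dW}
W'=\frac{2\eta^3}{3\eta^2+1}\Big[(1+Q^2)\Big(\frac1\eta-\frac1y\Big)
+\frac{8\pi r^2(\rho_T+p_t)}{y}\Big]\;.
\ee
Now consider the function
\be
{\cal M}(r)=\frac r3\big[1-\min(y,\eta)\max(Q,0)\big]\;.
\ee
It equals $r/3$ where $Q\le0$. Where $Q>0$, it equals $H$ if $y\le\eta$ and $W$ if $y\ge\eta$. Between shells it is locally Lipschitz, and in each of the three cases its derivative is non-negative, by Eqs.~(\ref{dH}) and (\ref{dW}). Across a shell $y$, $Q$ and $\eta$ cannot increase, by Eq.~(\ref{israel}), so ${\cal M}$ cannot decrease. At infinity ${\cal M}\to M$, by Eq.~(\ref{HW}). Hence $M\ge{\cal M}(R^-)=\min(W,R/3)$.

The comparison of $H$, $W$ and $R/3$ follows from Eq.~(\ref{HW}). Finally, a Schwarzschild exterior of mass $W$ has $y_+=\eta<y_-$ and $Q_+=Q_-$, so that $\sigma=\tau>0$. This completes the proof.

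No assumption has been made on the thickness of the layer. If it begins below the surface, the result can be applied at its inner edge. In a weak field $W\approx m+\frac32\lambda V$: the lightest layer gives back one and a half times the cancelled energy.

The lightest layer is unstable, however. Suppose that the layer is a membrane at the surface of the star, with Schwarzschild geometry outside, and that it obeys the NEC. Let it have an equation of state $\tau(\sigma)$, which is causal if $c_w^2=-d\tau/d\sigma\le1$. Define
\be\label{Z}
Z=Q+\frac{1+Q^2}{y}\;,\qquad
Z_0(C)=\frac{3-13C+15C^2}{(1-2C)^{3/2}}\;.
\ee
Here $Z_0$ is the value of $Z$ on a Schwarzschild sphere of compactness $C$. Its derivative is $-(1-3C)(4-5C)(1-2C)^{-5/2}$, so it decreases for $C<1/3$.

\result{Result 2}{If the membrane is causal and radially stable, then $Z_0(M/R)\le Z_-$. Conversely, if this inequality is strict, a membrane with $c_w^2=1$ is radially stable.}

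The proof follows the method of Ref.~\cite{blp} and is given in Appendix \ref{a-wall}. In a weak field the condition requires $M\gtrsim m+\frac94\lambda V$.

\section{Arbitrary equation of state}
\label{s-general}

Compensation also changes the interior, because the term $2\lambda V$ in Eq.~(\ref{tov}) acts as an additional attraction. The resulting loss of mass is limited.

\result{Result 3}{Take any equation of state of Section \ref{s-matter} and any standard star with mass $M_0$ and radius $R_0\ge3M_0$. For every $\lambda>0$ there is a compensated interior all of whose completions obeying the NEC have
\be\label{r3}
M\ge M_0\Big[1+\frac{4\pi\lambda R_0^3}{3M_0}\Big(3\sqrt{1-\frac{2M_0}{R_0}}-1\Big)\Big]^{-3/2}\;.
\ee}

Applied to the heaviest standard star, this bounds the decrease of the maximum mass without any knowledge of the matter beyond $M_0$ and $R_0$. For the bag model with $\lambda=B$ the factor in Eq.~(\ref{r3}) is about $0.81$, which already excludes a decrease of 30\%.

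At a given baryon number $N=\int n\,dV/y$ there is no decrease at all. For this statement the compensation need not be uniform or complete.

\result{Result 4}{Take any equation of state of Section \ref{s-matter}. Let $\Theta_{\mu\nu}$ obey the NEC everywhere and have non-negative radial pressure inside the star, and let $Q>0$ everywhere, so that there are no light rings. Then there is a standard star of the same matter with
\be
N_0\ge N\;,\qquad R_0\ge R\;,\qquad M_0\le M\;.
\ee
The last inequality is strict if the radial pressure of $\Theta_{\mu\nu}$ is positive just inside the surface.}

This reverses the conclusion of Ref.~\cite{bambi} that a compensated star holds more baryons than a standard star of equal mass. Both results rest on a lemma proved in Appendix \ref{a-lemma}, and they are derived in Appendices \ref{a-scale} and \ref{a-baryon}.

\section{Compensated stars in the bag model}
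\label{s-bag}

For Eq.~(\ref{bag}) and $\lambda=B$, the gravitating fluid is a sphere of radiation cut at the pressure $B$. The interiors form one sequence, ordered by central density. I call {\it rising branch} the part of it which precedes the first maximum of $H$. This is the radially stable branch according to the usual turning point criterion \cite{htww}, although the proofs do not use this fact.

\result{Result 5}{There is an interior on the rising branch with the following properties.

(a) Every completion obeying the NEC has $M>1.61\,b\,M_\odot$.

(b) Every completion by a radially stable causal membrane at the surface, obeying the NEC, has $M>1.85\,b\,M_\odot$. Such completions exist, with $0<\tau<\sigma$.

\noindent On the other hand, no interior closed by a domain wall has $M>1.65\,b\,M_\odot$.}

The proof is in Appendix \ref{a-bag}. The last statement shows that the constant in (a) is optimal to within $0.04$. For a mechanism that works along the whole rising branch, the predictions are as follows.

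\begin{center}
\begin{tabular}{||l|c||}
\hline\hline
Description of the star & $M_{max}/(b\,M_\odot)$\\
\hline\hline
Standard theory \cite{witten,haensel} & $1.70$\\
\hline
Compensated, as reported in Ref.~\cite{bambi} & $1.15$\\
\hline
Compensated, any layer obeying the NEC & $>1.61$\\
\hline
Compensated, lightest layer (domain wall) & $1.61$ -- $1.65$\\
\hline
Compensated, stable causal membrane & $>1.85$\\
\hline\hline
\end{tabular}
\end{center}

Part of the difference from Ref.~\cite{bambi} does not come from the layer. The interior of Result 5 has $m(R)>1.36\,b\,M_\odot$ by itself. In the appendix of Ref.~\cite{bambi} the boundary condition $\rho(R)=4B$ is kept after $B$ has been removed from the hydrostatic equation, whereas $P=0$ corresponds to a gravitating density $3B$. Using $4B$ multiplies all masses by $\sqrt3/2$, which appears to explain most of this discrepancy.

\section{Discussion}
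\label{s-discussion}

It was suggested in Ref.~\cite{bambi} that a quark star of $1.4\,M_\odot$ would be evidence against compensation. By Result 5, compensated stars heavier than this exist for every $B\le105$ MeV fm$^{-3}$. This covers the range, quoted there, in which strange matter is absolutely stable. With a stable causal membrane, the maximum mass exceeds $2\,M_\odot$ for $B\le68$ MeV fm$^{-3}$. A heavy strange star therefore does not show that vacuum energy gravitates. Conversely, within the bag model, a maximum mass more than 6\% below the standard one cannot be produced by full compensation with a layer obeying the NEC.

The limits of these statements should be kept in mind. The stars are static and spherical, and only radial stability has been examined. Result 2 concerns a membrane that is free to move. One tied to the quarks by a direct force need not satisfy it, though it still satisfies Result 1. I have not constructed an adjustment mechanism, and one which stops working in heavy stars is outside the hypothesis. Most importantly, fields coupled non-minimally to curvature, as in Ref.~\cite{dolgov}, can have an effective $\Theta_{\mu\nu}$ that violates the NEC. Such models are not excluded here, but Eq.~(\ref{massless}) shows how large the violation must be if the layer is to be weightless.

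\section{Conclusion}
\label{s-conclusion}

A field that cancels the vacuum energy of a strange star needs a boundary, and the mass of this boundary is of the same order as the cancelled energy. I have found the least total mass allowed by the null energy condition. In the bag model, the predicted 30\% deficit in the maximum mass is reduced to less than 6\%, and it becomes an excess of more than 8\% for a stable causal membrane. For any equation of state, the deficit is bounded by Eq.~(\ref{r3}), and without light rings there is none at fixed baryon number.

\appendix

\section{Stability of the membrane}
\label{a-wall}

Let the membrane move outward to a radius $a$. By the Birkhoff theorem the star stays at rest. The geometry on the two sides is given by
\be
y_-^2=1-\frac{2H}{a}+\frac{8\pi}{3}\lambda a^2\;,\qquad y_+^2=1-\frac{2M}{a}\;.
\ee
The equation of motion and the conservation law are \cite{israel}
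\be
\sqrt{y_-^2+\dot a^2}-\sqrt{y_+^2+\dot a^2}=\Sigma(a)\equiv4\pi a\sigma\;,\qquad
a\sigma'=-2(\sigma-\tau)\;.
\ee
The left side of the first equation decreases with $\dot a^2$, so motion is allowed where $\Sigma<y_--y_+$. At equilibrium $\Sigma-(y_--y_+)$ and its first derivative vanish. Stability requires a non-negative second derivative, and it follows from a positive one.

The conservation law and Eq.~(\ref{israel}) give
\be
a^2\Sigma''=8\pi a(\sigma-\tau)(1+2c_w^2)=(1+2c_w^2)(Q_--Q_+)\;.
\ee
On either side $ay'=y-Q$ and $\frac12a^2(y^2)''=y^2-1$, so that $a^2y''=2Q-(1+Q^2)/y$. Therefore
\be
a^2(\Sigma-y_-+y_+)''=Z_--Z_+-2(1-c_w^2)(Q_--Q_+)\;.
\ee
Since $Q_-\ge Q_+$ by the NEC and $Z_+=Z_0(M/R)$, Result 2 follows. For the converse, the membrane may be placed an arbitrarily small distance outside the star, so that small displacements of both signs decouple from the fluid. For a domain wall $Q_-=Q_+$ and $y_->y_+$, so $Z_-<Z_+$ and the wall is unstable.

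\section{Relaxation to equilibrium}
\label{a-lemma}

A {\it trial star} is a distribution of matter on $0\le r\le\bar R$, with a Lipschitz chemical potential $\bar\mu$ and $\bar\mu(\bar R)=\mu_s$. Its matter mass function $\bar m_q$ must be such that $\bar y^2=1-2\bar m_q/r+8\pi\lambda r^2/3$ is positive.

\result{Lemma}{Let $\lambda\ge0$, and let a trial star satisfy $-r\bar\mu'/\bar\mu\ge\Gamma_\lambda$ almost everywhere. Then there is an interior with the same $\lambda$, with $m_q(R)=\bar m_q(\bar R)$, $R\ge\bar R$ and $N\ge\bar N$.}

The proof combines the variational principle for stars \cite{htww} with the truncation used in the method of upper and lower solutions. Choose $L>\bar R$ with $4\pi\rho_sL^3/3>\bar m_q(\bar R)$, and choose $\rho_1$ with $n'(\rho_1)<1/\bar\mu(0)$. Extend the trial star by vacuum up to $L$. Define $\bar\psi=1/(\bar\mu\bar y)$ inside it and continue $\bar\psi$ as a constant outside. Then $\bar\rho(r)$ maximizes $n(\rho)/\bar y-\bar\psi\rho$ at each $r$, and the hypothesis is equivalent to
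\be\label{super}
\bar\psi'\ge4\pi r\,\bar n/\bar y^3\;.
\ee

Among all measurable $\rho$ with $0\le\rho\le\rho_1$ and $m_q(L)=\bar m_q(L)$, maximize
\be
J=\int_0^L\frac{n(\rho)}{Y}\,dV\;,\qquad
Y^2=1-\frac{2\min(m_q,\bar m_q)}{r}+\frac{8\pi}{3}\lambda r^2\;.
\ee
A maximizer exists. Indeed, along a weakly convergent maximizing sequence $m_q$ converges uniformly, $Y\ge\bar y$ stays away from zero, and $J$ is upper semicontinuous because $n$ is concave.

The integrand is Lipschitz in $m_q$, so the maximum principle for Lipschitz data applies (Theorem 22.26 of Ref.~\cite{clarke}). It gives $\nu\in\{0,1\}$ and an absolutely continuous $\psi$, not both zero, such that almost everywhere $\rho(r)$ maximizes $\nu n/Y-\psi\rho$ on $[0,\rho_1]$ and
\be
\psi'=\nu\,\theta\,4\pi r\,n/Y^3\;.
\ee
Here $0\le\theta\le1$, with $\theta=1$ where $m_q<\bar m_q$ and $\theta=0$ where $m_q>\bar m_q$. If $\nu=0$, then $\rho\equiv0$ or $\rho\equiv\rho_1$, which contradicts the value of $m_q(L)$. So $\nu=1$.

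First, $m_q\le\bar m_q$. A maximal interval on which this fails must lie inside $(0,\bar R)$. On it $Y=\bar y$, $\psi$ is constant and $\bar\psi$ is strictly increasing. By concavity, $\rho\le\bar\rho$ where $\bar\psi<\psi$, and $\rho\ge\bar\rho$ where $\bar\psi>\psi$. Thus $m_q-\bar m_q$ is first non-increasing and then non-decreasing. Since it vanishes at both ends, it cannot be positive.

Second, one may take $\theta=1$. Almost everywhere on the set where $m_q=\bar m_q$, one has $\rho=\bar\rho$. If this value is zero, $\theta$ is irrelevant. Otherwise $\psi=n'(\bar\rho)/\bar y=\bar\psi$, so $\psi'=\bar\psi'$ almost everywhere on that part of the set, and Eq.~(\ref{super}) forces $\theta=1$.

Third, let $w=\psi Y$. We have $w(0)\ge1/\bar\mu(0)$, since otherwise $\rho>\bar\rho$ near the center, contrary to the first step. Differentiation gives
\be\label{dw}
Y^2w'=4\pi r(n-w\rho)+w\Big(\frac{m_q}{r^2}+\frac{8\pi}{3}\lambda r\Big)\;.
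\ee
Here $n-w\rho\ge0$, because $\rho$ maximizes this expression and $\rho=0$ is allowed. Hence $w$ is non-decreasing, $w>n'(\rho_1)$, and the limit $\rho_1$ is never reached. So $\mu=1/w$ wherever there is matter, and Eq.~(\ref{dw}) is Eq.~(\ref{tov}).

Finally, $w$ is strictly increasing where $m_q>0$. Also $\rho\ge\rho_s$ where $w<1/\mu_s$, and $\rho=0$ where $w>1/\mu_s$. If $w(0)\ge1/\mu_s$, then $m_q$ could never become positive. So the matter fills a ball, whose radius $R$ is less than $L$ by the choice of $L$. The inequality $m_q\le\bar m_q$ gives $R\ge\bar R$, and $N=J[\rho]\ge J[\bar\rho]=\bar N$.

\section{Rescaled stars}
\label{a-scale}

Let $v$, $p$, $y$ and $\gamma$ refer to the standard star of Result 3, and put $\kappa=8\pi\lambda r^2/3$. Define a trial star by $\bar\rho(sr)=\rho(r)$, with $0<s\le1$. At the radius $sr$ the hypothesis of the Lemma is
\be
\gamma\ge\frac{s^2(v+p+\kappa)}{1-s^2(2v-\kappa)}\;.
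\ee
Since $v+p=\gamma(1-2v)$, this is equivalent to
\be\label{scond}
s^{-2}\ge1+\kappa\,\frac{1-\gamma}{\gamma}\;.
\ee

To estimate the right side I follow Buchdahl \cite{buchdahl}. Let $F=e^\Phi$, $y_0^2=1-2M_0r^2/R_0^3$ and $y_R=y(R_0)=F(R_0)$. The mean density does not increase outward, so $y\le y_0$ and
\be
\Big(\frac{yF'}{r}\Big)'=\frac Fy\Big(\frac{m}{r^3}\Big)'\le0\;.
\ee
Comparison with the surface gives $yF'/r\ge M_0/R_0^3$, that is, $yF\gamma\ge(1-y_0^2)/2$. It also gives $F'\ge-y_0'/2$, and hence $F\le(3y_R-y_0)/2$. Therefore
\be
\frac{1-\gamma}{\gamma}\le\frac{3y_Ry_0-1}{1-y_0^2}\le\frac{(3y_R-1)R_0^3}{2M_0r^2}\;.
\ee
So Eq.~(\ref{scond}) holds when $s^{-2}$ equals the square bracket in Eq.~(\ref{r3}). The Lemma gives an interior with $H=s^3M_0$ and $R\ge sR_0\ge3H$. Result 1 then gives $M\ge s^3M_0$, which is Result 3.

\section{Comparison at fixed baryon number}
\label{a-baryon}

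Assume the hypotheses of Result 4. Inside the star put $h=H/r$ and $k=2p_rV/r$, so that
\be
y^2=1-2h+k\;,\qquad \gamma=\frac{h+k}{y^2}\;.
\ee
Since $Q>0$, Eqs.~(\ref{dH}) and (\ref{israel}) show that $H$ never decreases. Thus $0\le h<1/3$ and $k\ge2PV/r\ge0$, and so $y^2>1/3$.

I build a trial star for $\lambda=0$ by moving the matter at $r$ to a radius $\tilde r=\xi r$, at unchanged density. Its volume $\tilde V=4\pi\tilde r^3/3$ and its mass $\tilde m$ start from zero and obey
\be
\tilde V'=4\pi r^2z\;,\qquad \tilde m'=\rho\tilde V'\;,\qquad
z=\max(1,\tilde y/y)\;,
\ee
where $\tilde y^2=\max(0,1-2\tilde m/\tilde r)$. Since $1\le z\le\sqrt3$, a solution exists by Carath\'eodory's theorem, and $\xi\ge1$.

Let $K=\tilde m+P\tilde V$, $\tilde h=K/\tilde r$ and $\tilde k=2P\tilde V/\tilde r\le k\xi^2$. From $P'=-(\rho+P)\gamma/r$ and Eq.~(\ref{dH}),
\be
K'=4\pi r^2(\rho+P)\Big(z-\frac{\xi^3\gamma}{3}\Big)\;,\qquad
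H'\ge4\pi r^2(\rho+P)\Big(1-\frac\gamma3\Big)\;.
\ee
Put $X^2=1-2h/\xi+k\xi^2$. The inequalities $1-1/\xi\le(\xi^3-1)/3$ and $\xi^2-1\le2(\xi^3-1)/3$ give
\be
y\le X\le y\Big[1+\frac\gamma3(\xi^3-1)\Big]\;.
\ee
Wherever $K>H$ one has $\tilde y\le X$, so $z\le1+\gamma(\xi^3-1)/3$ and $K'\le H'$. Since $H$ can only jump upward, $K\le H$ throughout. In particular $\tilde h\le h/\xi<1/3$ and $\tilde y^2=1-2\tilde h+\tilde k>1/3$.

For the trial star $\Gamma_0=(\tilde h+\tilde k)/\tilde y^2$. Both $\Gamma_0$ and $\tilde y\Gamma_0$ increase with $\tilde h$ and with $\tilde k$ in this range. Replacing these by $h/\xi$ and $k\xi^2$, and using $X\ge y$, gives $\Gamma_0\le\xi^2\gamma$ and $\tilde y\Gamma_0\le\xi^2y\gamma$. Hence $z\Gamma_0\le\xi^2\gamma$. Since $d\tilde r/dr=z/\xi^2$,
\be
-\frac{\tilde r}{\mu}\frac{d\mu}{d\tilde r}=\frac{\xi^3\gamma}{z}\ge\Gamma_0\;,
\ee
and the Lemma applies. The trial star has radius at least $R$, baryon number $\int nz\,dV/\tilde y\ge N$, and mass $K(R)\le H(R^-)\le M$. If $p_r(R^-)>0$, then $M\ge W>H(R^-)$ by Result 1 and Eq.~(\ref{HW}). This proves Result 4.

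\section{Bounds for the radiation sphere}
\label{a-bag}

For $\rho_T=3p_r$ the equilibrium equations are autonomous in $t=\ln r$ \cite{swz}:
\be
\dot v=3p-v\;,\qquad \dot p=2p(1-2\gamma)\;.
\ee
All regular solutions follow one trajectory, and each of its points describes an interior with $R=\sqrt p\,\ell$. The central density grows with $t$. Let $x=1-p/v$, which lies in $(0,1)$ because the density decreases outward. Then
\be\label{vx}
\dot v=v(2-3x)\;,\qquad \dot x=(1-x)\,\frac{(8+2x)v-3x}{1-2v}\;.
\ee
Near the center $\rho_T\approx\rho_T(0)(1-4p)$, so $x\approx8p/5$ and $v/x\to5/8$.

On a curve $v=xf(x)$ with $f=\alpha-\beta x$, the time derivative of $v-xf$ is $xD/(1-2v)$, where
\begin{align}
D={}&f(2-3x)(1-2xf)-(f+xf')(1-x)[(8+2x)f-3]\nonumber\\
={}&\alpha(5-8\alpha)+(2\alpha^2+24\alpha\beta-6\alpha-8\beta)x\nonumber\\
&+(8\alpha^2-10\alpha\beta-16\beta^2+9\beta)x^2+(8\beta^2-18\alpha\beta)x^3+10\beta^2x^4\;.
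\end{align}
For $f_1=0.617-0.361x$ and $u=x-0.2$, this is exactly
\be
D=0.000532992-0.00443264\,u+u^2(1.30321x^2-2.445414x+0.951712)\;.
\ee
The bracket exceeds $0.0112$ on $[0,0.54]$. With this value the quadratic in $u$ has negative discriminant, so $D>0$ there. For $f_2=0.626-0.37x$ and $u=x-0.47$,
\be
D=-0.00022354899-0.001043024\,u+u^2(1.369x^2-1.7871x-0.0238781)\;.
\ee
The bracket is below $-0.0238$ on $[0,1]$, and the same argument gives $D<0$.

The trajectory starts between the two curves. It therefore satisfies $v<xf_2$ always, and $v>xf_1$ until $x$ reaches $0.54$. On this first stretch Eq.~(\ref{vx}) gives $\dot x>0.17x$, so the value $0.54$ is reached. This point is the interior of Result 5. It has
\be\label{point}
0.2279<v<0.2302\;,\qquad p=0.46\,v\;.
\ee

It lies on the rising branch. Indeed $H=(v+p/3)\sqrt p\,\ell$ has time derivative $2\sqrt p\,\ell\,[2p-\gamma(v+p)]$, which is positive when
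\be
v<\frac{2(1-x)}{8-8x+x^2}\;.
\ee
The right side decreases with $x$ and exceeds $0.2316$ at $x=0.54$, while $v$ increases up to that point.

At this point $Q=(1-3.46v)/\sqrt{1-2v}$, which decreases with $v$. So Eq.~(\ref{point}) gives
\be
R>0.3237\,\ell\;,\qquad 0.7345<y<0.7378\;,\qquad 0.2770<Q<0.2867\;.
\ee
In particular $m=vR>1.36\,b\,M_\odot$. From Eq.~(\ref{W}), $0.2682<W/R<1/3$. Hence $W>0.0868\,\ell>1.61\,b\,M_\odot$, and Result 1 gives (a).

The same bounds give $1.736<Z_-<1.7601$. Since $Z_0(0.308)>1.7606$, Result 2 requires $M/R>0.308$. Hence $M>0.09969\,\ell>1.85\,b\,M_\odot$. For existence, take $M/R=0.33$. Then $Z_0<1.733<Z_-$, $y_+<0.5831$ and $0<Q_+<0.02$. Equation (\ref{israel}) gives $\sigma>\tau$ and $8\pi R\tau=2(y_--y_+)-(Q_--Q_+)>0$. This proves (b).

It remains to bound $W$ on the whole trajectory. Everywhere
\be
p<x(1-x)f_2\le0.626\,x(1-x)(1-x/2)<1/8\;.
\ee
If $W/R<1/4$, then $W<0.0884\,\ell$. Otherwise $Q\le\eta/2$, and Eq.~(\ref{HW}) with $y>\eta$ gives $W/R\le v+2p/5$. In that case
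\be
W/\ell<\varphi(x)\equiv(xf_2)^{3/2}(1-x)^{1/2}(1.4-0.4x)\;.
\ee
The function $\ln\varphi$ is concave. Its derivative is positive at $x=0.54$ and lies between $-0.037$ and $0$ at $x=0.55$, where $\varphi<0.08868$. Hence $\varphi<0.0888$ everywhere, and $W<1.65\,b\,M_\odot$.

\end{document}
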